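\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,tikz-cd}
\usepackage[margin=24mm,a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=brown]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{introthm}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
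\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Rational curves, null categories and the base of a flop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For flops with one dimensional fibres, Bondal, Kapranov and Schechtman recovered the derived category of the singular base as a pushout of the derived categories of the two sides, and its perfect complexes as a pullback. We extend both statements to fibres of any dimension.

The main step is a description of the null category of any contraction of the minimal model program: it is generated by a family of contracted rational curves. Dually, a perfect complex descends along such a contraction if and only if it is trivial on every contracted rational curve.

We also determine exactly which webs of resolutions recover the derived category of their base. The criterion applies to stratified Mukai flops and to Grothendieck's simultaneous resolutions.
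\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon X\to Y$ be a contraction of the minimal model program. The part of the derived category that is lost in passing to $Y$ is the \emph{null category}
\[
\N_f=\{N\in\Db(X): f_*N\simeq 0\}.
\]
Bondal and Orlov \cite{BO02} proposed that $\Db(Y)\simeq\Db(X)/\N_f$ for resolutions of rational singularities. After work by many authors, e.g.\ \cite{BKS18}, \cite{Efi20}, \cite{MS23}, \cite{SS26}, Lank proved this for singularities of klt type \cite{Lan26}. To make use of such a presentation one needs to know what $\N_f$ is.

If the fibres of $f$ are curves, a complex lies in $\N_f$ exactly when its cohomology sheaves do \cite[Lemma 3.1]{Bri02}, and $\N_f$ can be studied through an abelian category \cite{BB22}. This fails for larger fibres. Generators are then known in special situations, such as blow-ups satisfying a vanishing condition \cite{Efi20}, \cite[Theorem 5.2]{KS23}.

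The question is of particular interest for a flop $X_-\xrightarrow{f_-}Y\xleftarrow{f_+}X_+$. Set $X_0=X_+\times_YX_-$ and denote the projections by $p_\pm$. Bondal, Kapranov and Schechtman regard the derived categories of $X_0$ and $X_\pm$ as a perverse schober on $\CC$, the \emph{flober}. For flops of smooth varieties with one dimensional fibres they compute its cohomology \cite[\S 2]{BKS18}: the homotopy pullback $\mathbb{H}^0$ is $\Perf(Y)$, and the homotopy pushout $\mathbb{H}^2_c$ is $\Db(Y)$. See \cite{DK19} for an application to mirror symmetry. To our knowledge, the same problem for general flops with higher dimensional fibres has remained open. We solve it by describing $\N_f$ in general.

We work with \emph{Mori morphisms}, see Definition \ref{dfn:mori}. These include all projective birational morphisms between varieties of klt type and all Mori fibre spaces. We prove

\begin{introthm}[Theorem \ref{thm:generation}, Theorem \ref{thm:perfect}]\label{intro:1}
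Let $f\colon X\to Y$ be a Mori morphism. There are a projective $Y$-scheme $B$, a family $\pi\colon C\to B$ of nodal curves of genus zero with sections $s_1,s_2$, and a $Y$-morphism $u\colon C\to X$, such that $\N_f$ is the thick subcategory generated by
\[
u_*\big(\cO_C(-s_i)\otimes\pi^*G\big),\qquad G\in\Perf(B),\quad i=1,2 .
\]
Furthermore, a perfect complex on $X$ lies in $f^*\Perf(Y)$ if and only if its pullback along every morphism from $\PP^1$ to a fibre of $f$ is a sum of shifts of $\cO_{\PP^1}$.
\end{introthm}

For line bundles on an extremal contraction the second statement is part of the contraction theorem. For vector bundles, descent theorems of this kind are due to Greb--Kebekus--Peternell--Taji \cite{GKPT19} and Druel--Lo Bianco \cite{DLB20}, and to Biswas--dos Santos \cite{BdS09} when $X$ is smooth and $Y$ is a point. The first two papers apply the minimal model program to the projectivisation of the bundle, which is not available for a complex.

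Our second result computes the cohomology of the flober, with no bound on the dimension of the fibres.

\begin{introthm}[Theorem \ref{thm:flop}]\label{intro:2}
Let $f_\pm\colon X_\pm\to Y$ be projective birational morphisms between varieties of klt type. Then $\N_{f_+}$ is generated by $p_{+*}\N_{p_-}$. If the projections $p_\pm$ have finite Tor dimension and $p_{\pm*}\cO_{X_0}\simeq\cO_{X_\pm}$, then
\[
\Perf(Y)\simeq\Perf(X_+)\times_{\Perf(X_0)}\Perf(X_-),\qquad
\Db(Y)\simeq\Db(X_+)\sqcup_{\Db(X_0)}\Db(X_-).
\]
\end{introthm}

The assumptions on $p_\pm$ say that pullback embeds $\Db(X_\pm)$ in $\Db(X_0)$, which is part of the definition of a flober. We neither assume nor prove that $X_+$ and $X_-$ are derived equivalent. When pull-push through $X_0$ gives equivalences, the theorem shows that the flop-flop spherical functor of \cite{BB22}, \cite{Bar20} has an image which generates the null category, see Corollary \ref{cor:spherical}.

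One may also replace the fibre product by another roof, such as a common resolution, and allow more than two models. The conclusion can then fail, and we determine when it does.

\begin{introthm}[Theorem \ref{thm:web}]
Let $X_1,\dots,X_r$ be resolutions of a variety $Y$ of klt type, and let $p_i\colon\widehat X\to X_i$ be projective $Y$-morphisms with $p_{i*}\cO_{\widehat X}\simeq\cO_{X_i}$. Then $\Db(Y)$ is the pushout of the $\Db(X_i)$ under $\Db(\widehat X)$ if and only if every closed fibre of $\widehat X\to Y$ is connected by chains of fibres of the $p_i$.
\end{introthm}

Although these statements concern bounded complexes, the proofs use unbounded ones. A thick subcategory of perfect complexes is determined by its orthogonal in $\Dqc(X)$, and we show that a complex orthogonal to the rational curves is locally constant along the fibres. We then approximate the pullback of a residue field of $Y$ by a tower of bounded complexes whose cones are acyclic against all locally constant complexes. The tower comes from a Koll\'ar component \cite{Xu14}. The use of a chain of divisorial ideals without higher cohomology is due to Lank \cite{Lan26}, following Efimov \cite{Efi20}. We refine such a chain, by the usual tie-breaking perturbation, so that each step lives on a single smooth component of the fibre.

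\subsection*{Notations and Conventions}
We work over $\CC$. Schemes are quasi-projective unless they arise by base change, and resolutions are projective. A variety is \emph{of klt type} if Zariski locally it underlies a klt pair. Such varieties have rational singularities.

All functors, including global sections $\Gamma$, are derived. Pullbacks and pushouts of categories are taken in the Morita homotopy theory of dg-categories. We write $\gen{-}$ for the thick subcategory generated by a class of objects, and $\Db_F$ for complexes supported on $F$. A complex is \emph{constant} if it is pulled back from the ground field. A \emph{cover} is a projective surjective morphism. We say that $N$ \emph{annihilates} $E$ if $\Gamma(N\otimes E)\simeq0$.

We use the following results.
\begin{enumerate}
\item[(N1)] On a Noetherian scheme, an object of $\Dqc$ is zero if its derived fibres at all points are zero \cite[\S 2]{Nee92a}.
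\item[(N2)] Two classes of perfect complexes which annihilate the same objects of $\Dqc$ generate the same thick subcategory. This follows from \cite[Lemma 2.2]{Nee92b}, because $\Gamma(N\otimes E)\simeq\mathrm{RHom}(N^\vee,E)$.
\item[(L)] If $f\colon X\to Y$ is proper, $X$ is smooth, $Y$ is of klt type and $f_*\cO_X\simeq\cO_Y$, then $f_*$ induces an equivalence $\Db(X)/\N_f\simeq\Db(Y)$ \cite[Theorem 1.2]{Lan26}.
\end{enumerate}
The conclusion of (L) also holds when $X$ is only of klt type: apply it to $g$ and $fg$ for a resolution $g$ of $X$.

\section{Null category = rational curves}

\subsection{General case}

\begin{dfn}\label{dfn:mori}
A projective morphism $f\colon X\to Y$ between varieties of klt type is a \emph{Mori morphism} if it is birational, or if it factors as a projective birational morphism $X\to X'$ followed by a projective surjection $f'\colon X'\to Y$ with connected fibres, where $-(K_{X'}+\Delta)$ is $f'$-ample for some klt pair $(X',\Delta)$.
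\end{dfn}

Kawamata--Viehweg vanishing gives $f_*\cO_X\simeq\cO_Y$. The composition of a Mori morphism with a resolution of its source is again a Mori morphism.

\begin{dfn}
A \emph{connecting family} for $f$ consists of a projective $Y$-scheme $B$, a flat projective family $\pi\colon C\to B$ of connected nodal curves of arithmetic genus zero, two sections $s_1,s_2$ in the smooth locus of $\pi$, and a $Y$-morphism $u\colon C\to X$, such that
\[
(us_1,us_2)\colon B\to X\times_YX
\]
is surjective. Its \emph{curve objects} are the complexes $u_*(\cO_C(-s_i)\otimes\pi^*G)$ with $G\in\Perf(B)$ and $i=1,2$.
\end{dfn}

Curve objects belong to $\N_f$ because $\pi_*\cO_C(-s_i)\simeq0$. Connecting families exist by Lemma \ref{lem:existence} below.

\begin{thm}\label{thm:main}
Let $f\colon X\to Y$ be a Mori morphism with $X$ smooth, and fix a connecting family. For $E\in\Dqc(X)$ the following are equivalent.
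\begin{enumerate}[(a)]
\item $E$ is annihilated by $\N_f$.
\item $E$ is annihilated by the curve objects.
\item There is a cover $(\alpha,\beta)\colon B'\to X\times_YX$ such that $\alpha^*E\simeq\beta^*E$.
\item For every algebraically closed field $K\supset\CC$ and every $K$-morphism $v\colon\PP^1_K\to X_K$ contracted by $f_K$, we have $\Gamma(v^*E_K\otimes\cO(-1))\simeq0$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (a)$\Rightarrow$(b) is clear. The others are Proposition \ref{prop:easy} and Proposition \ref{prop:hard} below.
\end{proof}

No cocycle condition is imposed in (c). We first draw two consequences. These use (L), whereas the proof of Theorem \ref{thm:main} does not.

\begin{thm}\label{thm:generation}
Let $f\colon X\to Y$ be a Mori morphism and $g\colon\widetilde X\to X$ a resolution. Then $\N_f$ is generated by the images under $g_*$ of the curve objects of any connecting family for $fg$. In particular, $\N_f$ is generated by a single object.
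\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and (N2), the curve objects generate $\N_{fg}$. By (L) the functor $g_*$ is essentially surjective, so $\N_f=g_*\N_{fg}$. For the last statement, take $G$ to be a generator of $\Perf(B)$.
\end{proof}

\begin{thm}\label{thm:perfect}
Let $f\colon X\to Y$ be a Mori morphism. For $E\in\Perf(X)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $E\in f^*\Perf(Y)$.
\item $v^*E$ is constant for every $v\colon\PP^1\to X$ contracted by $f$.
\item $E$ is annihilated by $\N_f$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $g$ and the connecting family be as in Theorem \ref{thm:generation}. On a fibre of $\pi$, the sheaf $\cO(-s_i)$ is an iterated extension of the sheaves $\cO_{\PP^1}(-1)$ on the components. Hence the perfect complex $\pi_*(\cO_C(-s_i)\otimes u^*g^*E)$ has zero fibre at every closed point, so it vanishes. The projection formula and Theorem \ref{thm:generation} give (iii).

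Assume (iii). Then $E^\vee$ is left orthogonal to $\N_f$, so morphisms out of it do not change in the Verdier quotient. By (L), for every $M\in\Db(X)$ we get
\[
\Hom(E^\vee,M)\simeq\Hom(f_*E^\vee,f_*M)\simeq\Hom(f^*f_*E^\vee,M).
\]
The cone of the counit $f^*f_*E^\vee\to E^\vee$ is bounded above, has coherent cohomology, and has no nonzero maps to $\Db(X)$. It is therefore zero. As $f$ is surjective, $f_*E^\vee\in\Db(Y)$ has bounded derived fibres, so it is perfect. Dualising gives (i).
\end{proof}

We now turn to the proof of Theorem \ref{thm:main}. The standard cone construction will reduce it to the birational case.

\begin{lem}\label{lem:cone}
Let $f\colon X\to Y$ be a Mori morphism which is not birational, with $X$ smooth. There is a commutative diagram
\[
\begin{tikzcd}
X\ar[r,hook,"\iota"]\ar[d,"f"'] & X^{c}\ar[r,"\rho"]\ar[d,"f^{c}"] & X\ar[d,"f"]\\
Y\ar[r,hook] & Y^{c}\ar[r] & Y
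\end{tikzcd}
\]
in which $\rho$ is a line bundle with zero section $\iota$, the variety $Y^c$ is of klt type, $f^c$ is projective and birational, and $(f^c)^{-1}(Y)=\iota(X)$ as sets.
\end{lem}

\begin{proof}
Choose $m>0$ such that $L=\cO(-m(K_{X'}+\Delta))$ is a line bundle. Set
\[
T=\Spec_{X'}\bigoplus_{n\ge0}L^n,\qquad Y^c=\Spec_Y\bigoplus_{n\ge0}f'_*L^n,\qquad X^c=X\times_{X'}T .
\]
The morphism $T\to Y^c$ is projective and birational, and the preimage of $Y$ is the zero section $X'$. Let $\Delta_T$ be the pullback of $\Delta$. The pair $(T,\Delta_T+(1-\frac1m)X')$ is klt and its log canonical divisor is $\QQ$-linearly trivial. Hence its pushforward to $Y^c$ is a klt pair.
\end{proof}

\begin{lem}\label{lem:existence}
Every Mori morphism with smooth source has a connecting family.
\end{lem}

\begin{proof}
The fibres of a resolution of a klt pair are rationally chain connected \cite{HM07}. By Lemma \ref{lem:cone}, the same holds for the fibres of $f$. Thus every closed point of $X\times_YX$ is in the image, under the first two evaluation maps, of one of the stacks $\overline{\mathcal M}_{0,3}(X/Y,d)$ of stable maps to fibres of $f$. These images are closed and there are countably many of them. As $\CC$ is uncountable, finitely many cover $X\times_YX$. By Chow's lemma, a projective $Y$-scheme $B$ surjects onto the union of the corresponding stacks. We pull back the universal family to $B$.
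\end{proof}

\begin{lem}\label{lem:pullback}
Let $p\colon Z\to X$ be projective, with $X$ regular and $p_*\cO_Z\simeq\cO_X$. If $E\in\Dqc(Z)$ is annihilated by $\N_p$, then $E\simeq p^*p_*E$.
\end{lem}

\begin{proof}
Let $E'$ be the cone of $p^*p_*E\to E$. It is annihilated by $\N_p$, as both terms are. It is annihilated by $p^*\Perf(X)$ because $p_*E'\simeq0$. For $G\in\Perf(Z)$ the complex $p_*G$ is perfect, and the cone of $p^*p_*G\to G$ lies in $\N_p$. So every perfect complex annihilates $E'$, and $E'\simeq0$.
\end{proof}

\begin{lem}\label{lem:constant}
Let $Z$ be a smooth connected projective variety over an algebraically closed field of characteristic zero. Assume that $E\in\Dqc(Z)$ becomes constant on a cover of $Z$. Then there is a finite \'etale cover $\nu\colon Z'\to Z$ such that each $\mathcal H^i(E)$ is a direct sum of summands of $\nu_*\cO_{Z'}$. In particular, $E$ is annihilated by every $Q\in\Perf(Z)$ with $\Gamma(\nu^*Q)\simeq0$.
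\end{lem}

\begin{proof}
We may replace the cover by a multisection, then by a Galois closure, then by an equivariant resolution. So we can assume that it is a morphism $q\colon T\to Z$ with $T$ smooth and connected, that a finite group $H$ acts on $T$ over $Z$, and that $T/H\to Z$ is birational. Quotient singularities are rational, so $(q_*\cO_T)^H\simeq\cO_Z$. Thus
\begin{equation}\label{eq:invariants}
(q_*q^*A)^H\simeq A\qquad\text{for all }A\in\Dqc(Z).
\end{equation}
As $q^*E$ is constant, we have equivariant isomorphisms $\mathcal H^i(q^*E)\simeq V^i\otimes\cO_T$, where $V^i$ is the representation $H^0(T,\mathcal H^i(q^*E))$.

Let $T\to\overline T\to Z$ be the Stein factorisation, so that $Z=\overline T/H$. Take a closed point $t\in\overline T$, with image $z\in Z$ and stabiliser $H_t$. The reduced fibre $T_t$ is connected and projective. On it, $q^*E$ restricts $H_t$-equivariantly to $E|_z\otimes\cO_{T_t}$, with trivial action on the derived fibre $E|_z$. Taking cohomology sheaves and then global sections, we see that $H_t$ acts trivially on every $V^i$.

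Let $H_0\subset H$ be the normal subgroup generated by all the $H_t$. Then $\nu\colon Z'=\overline T/H_0\to Z$ is \'etale with group $H/H_0$. The sheaf $\mathcal V^i=(V^i\otimes\nu_*\cO_{Z'})^{H/H_0}$ is a direct sum of summands of $\nu_*\cO_{Z'}$, and $\mathcal H^i(q^*E)\simeq q^*\mathcal V^i$ equivariantly. The functor $(q_*-)^H$ has finite cohomological amplitude. By \eqref{eq:invariants} it sends $q^*E$ to $E$ and $q^*\mathcal V^i$ to the sheaf $\mathcal V^i$. Hence $\mathcal H^i(E)\simeq\mathcal V^i$. The last statement follows because $\Gamma(Q\otimes-)$ also has finite amplitude.
\end{proof}

\begin{prop}\label{prop:easy}
Conditions (b), (c) and (d) of Theorem \ref{thm:main} are equivalent.
\end{prop}

\begin{proof}
As $\Perf(B)$ generates $\Dqc(B)$, the projection formula shows that (b) is equivalent to
\begin{equation}\label{eq:relative}
\pi_*(\cO_C(-s_i)\otimes u^*E)\simeq0,\qquad i=1,2 .
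\end{equation}
This gives $(us_1)^*E\simeq\pi_*u^*E\simeq(us_2)^*E$, and hence (c).

Assume (c) and take $v$ as in (d). Pulling $B'$ back along $(v,v(0))\colon\PP^1_K\to X\times_YX$, we get a cover of $\PP^1_K$ on which $v^*E_K$ is constant. As $\PP^1_K$ is simply connected, Lemma \ref{lem:constant} gives (d).

Assume (d). On a geometric fibre of $\pi$, the sheaf $\cO(-s_i)$ is an iterated extension of sheaves $\cO_{\PP^1}(-1)$. As $\pi$ is flat, base change shows that all derived fibres of the complex in \eqref{eq:relative} vanish. We conclude by (N1).
\end{proof}

The proof of (b)$\Rightarrow$(c) applies equally to objects of $\Dqc(X_K)$ for any field $K\supset\CC$, because the pullback of $\Perf(B)$ generates $\Dqc(B_K)$.

The geometric input for the remaining implication is the following statement, which is proved in Appendix \ref{app}.

\begin{prop}\label{prop:tower}
Let $X\to Y$ be a resolution of a variety of klt type of dimension at least two. Let $y\in Y$ be a closed point and $R=\cO_{Y,y}$, with residue field $k$. There are a regular scheme $W$ and a projective birational morphism $g\colon W\to X_R$ with the following property. If $F\subset W$ is the reduced fibre over $y$, then $\Db_F(W)$ contains a tower $\dots\to P_2\to P_1\to P_0$ such that:
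\begin{enumerate}[(i)]
\item $P_0=\cO_{E_0}$ for a smooth rationally connected component $E_0$ of $F$;
\item the cone of each $P_{n+1}\to P_n$ is the pushforward of a perfect complex $Q$ on a smooth component of $F$, and $\Gamma(\nu^*Q)\simeq0$ for every finite \'etale cover $\nu$ of that component;
\item $\colim_n\Hom(P_n,N)\simeq\Hom_{\mathrm D(R)}(k,\Gamma(N))$ for every $N\in\Db_F(W)$.
\end{enumerate}
\end{prop}

We write $\Kos$ for the Koszul complex on a set of generators of the maximal ideal of $R$.

\begin{lem}\label{lem:local}
In the situation of Proposition \ref{prop:tower}, let $\mathscr M\subset\Db(W)$ be a class of objects on which $\Gamma$ vanishes, and let $\mathscr L\subset\Dqc(W)$ be the class of objects annihilated by $\mathscr M$. Assume that every object of $\mathscr L$ becomes constant on some cover of $F$. Then every $N\in\Db_F(W)$ with $\Gamma(N)\simeq0$ annihilates $\mathscr L$.
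\end{lem}

\begin{proof}
Let $\N_0\subset\Db_F(W)$ be the thick subcategory of objects which annihilate $\mathscr L$. It contains $\mathscr M\otimes\Kos$, and $\Gamma$ vanishes on it because $\cO_W\in\mathscr L$. By Lemma \ref{lem:constant} and property (ii), it contains the cones of all the maps in the tower. Set $\mathscr Q=\Db_F(W)/\N_0$.

We first show that $P_0$ generates $\mathscr Q$. Suppose that $E\in\Dqc(W)$ is annihilated by $\N_0$ and by $P_0$. Then $E'=E\otimes\Kos$ lies in $\mathscr L$, so it becomes isomorphic to $V\otimes\cO$ on a cover of $F$, for some complex of vector spaces $V$. Being rationally connected, $E_0$ is simply connected and $\Gamma(\cO_{E_0})\simeq k$. By Lemma \ref{lem:constant}, the cohomology sheaves of $E'|_{E_0}$ are therefore $H^i(V)\otimes\cO_{E_0}$, and
\[
V\simeq\Gamma(P_0\otimes E')\simeq\Gamma(P_0\otimes E)\otimes\Kos\simeq0 .
\]
Thus the derived fibres of $E'$ vanish at all points of $F$, and so do those of $E$. By (N1), $E$ is annihilated by all of $\Db_F(W)$. By (N2), $\N_0$ and $P_0$ generate $\Db_F(W)$.

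Now let $N$ be as in the statement. A morphism $P_0\to N[i]$ in $\mathscr Q$ is represented by a diagram $P_0\to N'\leftarrow N[i]$ in which the second arrow has cone in $\N_0$. Then $\Gamma(N')\simeq0$, so by property (iii) the composition $P_n\to P_0\to N'$ is zero for some $n$. As $P_n\to P_0$ is invertible in $\mathscr Q$, our morphism is zero. Since $P_0$ generates $\mathscr Q$, we get $N\simeq0$ in $\mathscr Q$, that is, $N\in\N_0$.
\end{proof}

\begin{prop}\label{prop:hard}
In Theorem \ref{thm:main}, condition (b) implies (a).
\end{prop}

\begin{proof}
Let $E$ satisfy (b) and take $N\in\N_f$.

Assume first that $f$ is birational. We can assume $\dim Y\ge2$, as otherwise $f$ is an isomorphism. By (N1), it is enough to prove that $f_*(N\otimes E)$ has zero derived fibre at every point $\eta\in Y$. Let $K$ be an algebraic closure of the residue field of $\eta$. It is abstractly isomorphic to $\CC$, so Proposition \ref{prop:tower} applies to the closed point $y\in Y_K$ defined by $\eta$. We obtain $R$ and $g\colon W\to X_R$.

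Let $\mathscr M$ consist of $\N_g$ and the pullbacks to $W$ of the curve objects. We check the hypothesis of Lemma \ref{lem:local}. By Lemma \ref{lem:pullback}, an object of $\mathscr L$ has the form $g^*E'$, where $E'\in\Dqc(X_R)$ is annihilated by the curve objects. The pushforward of $E'$ to $X_K$ is also annihilated by them, and it restricts to $E'$ on $X_R$. It therefore satisfies (c) over $K$. Fix a closed point $x\in X_K$ over $y$. Then $\alpha\colon\beta^{-1}(x)\to f_K^{-1}(y)$ is a cover on which $E'$ is constant. Its base change to $F$ is a cover on which $g^*E'$ is constant.

By \eqref{eq:relative} and flat base change, the pullback $E_W$ of $E$ lies in $\mathscr L$. Applying Lemma \ref{lem:local} to $N_W\otimes\Kos$, we get
\[
f_*(N\otimes E)_R\otimes\Kos\simeq\Gamma(N_W\otimes\Kos\otimes E_W)\simeq0 .
\]
Tensoring with the residue field of $R$ shows that the fibre at $\eta$ vanishes.

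If $f$ is not birational, we use Lemma \ref{lem:cone}. By Proposition \ref{prop:easy}, $E$ satisfies (c) for $f$. Pulling the cover back along $X^c\times_{Y^c}X^c\to X\times_YX$, we see that $\rho^*E$ satisfies (c) for $f^c$. By the birational case, it is annihilated by $\iota_*N\in\N_{f^c}$. Hence $\Gamma(N\otimes E)\simeq\Gamma(\iota_*N\otimes\rho^*E)\simeq0$.
\end{proof}

\subsection{Flops}

Let $f_\pm\colon X_\pm\to Y$ be projective birational morphisms between varieties of klt type. Let $X_0$ be the fibre product $X_+\times_YX_-$, or any closed subscheme of it with the same support, and let $p_\pm\colon X_0\to X_\pm$ be the projections.

\begin{thm}\label{thm:flop}
We have $\N_{f_+}=\gen{p_{+*}\N_{p_-}}$. If $E_\pm\in\Perf(X_\pm)$ satisfy $p_+^*E_+\simeq p_-^*E_-$, then $E_+\in f_+^*\Perf(Y)$.

Assume furthermore that $p_\pm$ have finite Tor dimension and $p_{\pm*}\cO_{X_0}\simeq\cO_{X_\pm}$. Then the left square below is a pullback and the right square is a pushout.
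\[
\begin{tikzcd}
\Perf(Y)\ar[r,"f_+^*"]\ar[d,"f_-^*"'] & \Perf(X_+)\ar[d,"p_+^*"]\\
\Perf(X_-)\ar[r,"p_-^*"] & \Perf(X_0)
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\Db(X_0)\ar[r,"p_{+*}"]\ar[d,"p_{-*}"'] & \Db(X_+)\ar[d,"f_{+*}"]\\
\Db(X_-)\ar[r,"f_{-*}"] & \Db(Y)
\end{tikzcd}
\]
\end{thm}

\begin{proof}
The inclusion $p_{+*}\N_{p_-}\subset\N_{f_+}$ is clear. Take a resolution $g$ of $X_+$ and a connecting family for $f_+g$. It remains connecting after base change to $(B\times_YX_-)_{\mathrm{red}}$. So we can assume that $B$ and $C$ are reduced and that there is a $Y$-morphism $w\colon B\to X_-$. We obtain a morphism $u_0=(gu,w\pi)\colon C\to X_0$. The objects $u_{0*}(\cO_C(-s_i)\otimes\pi^*G)$ lie in $\N_{p_-}$, because $p_-u_0$ factors through $\pi$. By Theorem \ref{thm:generation}, their images under $p_{+*}$ generate $\N_{f_+}$.

Let $v\colon\PP^1\to X_+$ be contracted to $y\in Y$, and choose $x\in X_-$ over $y$. Pulling back the isomorphism $p_+^*E_+\simeq p_-^*E_-$ along $(v,x)\colon\PP^1\to X_0$ shows that $v^*E_+$ is constant. The second statement follows from Theorem \ref{thm:perfect}.

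Under the additional assumptions, all functors in the left square are fully faithful. The pullback is then the intersection of the images of $p_\pm^*$, which we have just identified with $\Perf(Y)$. The functor $p_{-*}$ has a fully faithful left adjoint, so it is the quotient by $\N_{p_-}$. By the universal property of quotients, the pushout is
\[
\Db(X_+)/\gen{p_{+*}\N_{p_-}}=\Db(X_+)/\N_{f_+},
\]
and this is $\Db(Y)$ by (L).
\end{proof}

Suppose in addition that both functors $p_{\pm*}p_\mp^*$ are equivalences of unbounded derived categories. By \cite[\S 2.2]{Bar20}, which extends \cite{BB22} to fibres of any dimension, $p_{+*}$ induces a spherical functor
\[
\Psi\colon\N_{p_-}/(\N_{p_-}\cap\N_{p_+})\to\Db(X_+)
\]
whose inverse twist is the flop-flop autoequivalence $p_{+*}p_-^*p_{-*}p_+^*$.

\begin{cor}\label{cor:spherical}
We have $\gen{\im\Psi}=\N_{f_+}$, and hence $\Db(X_+)/\gen{\im\Psi}\simeq\Db(Y)$. The perfect complexes killed by the left adjoint of $\Psi$ are exactly those in $f_+^*\Perf(Y)$.
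\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{thm:flop} and (L). Consequently, the left adjoint kills a perfect complex $E$ if and only if $\N_{f_+}$ annihilates $E^\vee$. Now apply Theorem \ref{thm:perfect}.
\end{proof}

\subsection{Webs of resolutions}

Let $f_i\colon X_i\to Y$, $i=1,\dots,r$, be resolutions of a variety of klt type. Let $\widehat f\colon\widehat X\to Y$ be a projective morphism of schemes, with $Y$-morphisms $p_i\colon\widehat X\to X_i$ such that $p_{i*}\cO_{\widehat X}\simeq\cO_{X_i}$. Any common resolution will do. A \emph{chain} is a finite sequence of closed points of $\widehat X$ in which any two consecutive points have the same image under some $p_i$.

\begin{thm}\label{thm:web}
The following are equivalent.
\begin{enumerate}[(i)]
\item Any two closed points of $\widehat X$ with the same image in $Y$ are joined by a chain.
\item $\N_{\widehat f}=\gen{\N_{p_1},\dots,\N_{p_r}}$.
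\item The functors $f_{i*}$ exhibit $\Db(Y)$ as the pushout of the $\Db(X_i)$ under $\Db(\widehat X)$.
\end{enumerate}
When they hold, $\widehat f^*\Perf(Y)=\bigcap_ip_i^*\Perf(X_i)$.
\end{thm}

\begin{proof}
Each $p_{i*}$ has a fully faithful left adjoint, so it is the quotient by $\N_{p_i}$. The pushout is therefore the quotient of $\Db(\widehat X)$ by $\gen{\N_{p_1},\dots,\N_{p_r}}$. Equivalently, it is the quotient of $\Db(X_1)$ by
\[
\N=\gen{p_{1*}\N_{p_2},\dots,p_{1*}\N_{p_r}} .
\]
Together with (L), this shows that (ii) and (iii) are both equivalent to $\N=\N_{f_1}$.

Assume (i). The schemes of chains $\widehat X\times_{X_{i_1}}\widehat X\times_{X_{i_2}}\dots\times_{X_{i_n}}\widehat X$ map to $X_1\times_YX_1$ by their endpoints. Their images are closed, are countably many, and contain all closed points. So a finite disjoint union $B'$ of these schemes is a cover of $X_1\times_YX_1$. Let $E\in\Dqc(X_1)$ be annihilated by $\N$. By Lemma \ref{lem:pullback}, $p_1^*E$ is pulled back from every $X_i$, so the two pullbacks of $E$ to $B'$ are isomorphic. By Theorem \ref{thm:main}, $E$ is annihilated by $\N_{f_1}$. Thus $\N=\N_{f_1}$ by (N2).

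Conversely, assume $\N=\N_{f_1}$, and fix a closed point $x\in\widehat X$. Let $Z\subset\widehat X$ be the union of the images, under the last projection, of all schemes of chains starting at $x$. It is a union of closed subsets, and $Z=p_i^{-1}(p_i(Z))$ for all $i$. Let $A_i\in\Dqc(X_i)$ be the local cohomology complex of $\cO_{X_i}$ with supports in $p_i(Z)$. Every $p_i^*A_i$ is the local cohomology complex of $\cO_{\widehat X}$ with supports in $Z$. Hence $A_1$ is annihilated by $\N$. By Theorem \ref{thm:main}(c), its derived fibres at all closed points over $\widehat f(x)$ are isomorphic. Such a fibre is nonzero exactly at the points of $p_1(Z)$. So $Z$ contains every closed point over $\widehat f(x)$, which is (i).

Finally, if $E\in\Perf(X_1)$ and $p_1^*E$ is pulled back from every $X_i$, then $E$ is annihilated by $\N$. When $\N=\N_{f_1}$, it descends by Theorem \ref{thm:perfect}.
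\end{proof}

\section{Examples}

\subsection{Stratified Mukai flops}
Fix $0<2k<n$, and let $Y$ be the variety of endomorphisms $A$ of $\CC^n$ with $A^2=0$ and rank at most $k$. It has the crepant resolutions $X_+=T^*\mathrm{Gr}(k,n)$ and $X_-=T^*\mathrm{Gr}(n-k,n)$. Both are dominated by the smooth variety
\[
\widehat X=\{(A,V,V'):\ \im A\subset V\subset V'\subset\ker A,\ \dim V=k,\ \dim V'=n-k\}.
\]
Already for $k=1$, pull-push through $\widehat X$ need not be an equivalence \cite{Nam03}. The fibre of $\widehat X\to Y$ over $A$ is a variety of two step flags in $\ker A/\im A$, and $p_\pm$ restrict to its two projections. Any two flags are joined by changing one subspace at a time. By Theorem \ref{thm:web}, $\Db(Y)$ is nevertheless the pushout of $\Db(X_\pm)$ under $\Db(\widehat X)$, and $\Perf(Y)$ is the intersection of $\Db(X_+)$ and $\Db(X_-)$ inside $\Db(\widehat X)$.

\subsection{A Segre cone}
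Let $Y$ be the affine cone over the Segre embedding of $\PP^1\times\PP^1\times\PP^1$, and let $\widehat X$ be the blow-up of the vertex. Contracting the $i$-th factor of the exceptional divisor gives a small resolution $X_i$, for $i=1,2,3$. The three resolutions together satisfy the conditions of Theorem \ref{thm:web}, but no two of them do. For instance, $\cO_{\widehat X}(0,0,1)$ descends to $X_1$ and to $X_2$, and not to $Y$. Thus the fibre product in Theorem \ref{thm:flop} cannot in general be replaced by a common resolution.

\subsection{Grothendieck resolutions}
Let $\mathfrak g$ be a reductive Lie algebra with Cartan subalgebra $\mathfrak h$ and Weyl group $\mathsf W$, and set $Y=\mathfrak g\times_{\mathfrak h/\mathsf W}\mathfrak h$. Let $\widetilde{\mathfrak g}$ be the variety of pairs $(x,\mathfrak b)$, where $\mathfrak b$ is a Borel subalgebra containing $x$, and let $\nu\colon\widetilde{\mathfrak g}\to\mathfrak h$ be the natural map. For $w\in\mathsf W$ we have a crepant resolution
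\[
f_w\colon X_w=\widetilde{\mathfrak g}\to Y,\qquad (x,\mathfrak b)\mapsto(x,w\nu(x,\mathfrak b)).
\]
These form the web of flops studied in \cite{BKS18}. We claim that any common resolution $\widehat X$ satisfies Theorem \ref{thm:web}(i).

Given $(x,h)\in Y$, choose $w$ such that the roots vanishing on $w^{-1}h$ are those of a standard Levi subalgebra. Then $f_w^{-1}(x,h)$ is a Springer fibre for that Levi subalgebra. It is connected by chains of lines $\ell$, each consisting of the Borel subalgebras in a minimal parabolic subalgebra \cite[\S 3.9]{Ste74}. Let $s$ be the simple reflection corresponding to $\ell$. The birational map $X_w\dashrightarrow X_{ws}$ is a family of Atiyah flops, and the closure of its graph contains $\ell\times\ell$, see \cite{Ric08}. As $\widehat X$ surjects onto this closure, any two points of $\widehat X$ over $\ell$ are joined by a chain. This proves the claim.

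Hence, for every $\mathfrak g$, the category $\Db(Y)$ is the pushout of the $\Db(X_w)$ under $\Db(\widehat X)$, and $\Perf(Y)$ is their intersection.

\appendix
\section{Construction of the tower}\label{app}

We prove Proposition \ref{prop:tower}. We can assume that $Y$ is affine and that $(Y,\Delta)$ is klt. We carry out the geometric constructions over $Y$, and then base change to $R$ without changing the notation.

\subsection{A chain of ideals}
By \cite[Lemma 1]{Xu14}, there is a projective birational morphism $Y'\to Y$ with the following properties. The preimage of $y$ is a $\QQ$-Cartier prime divisor $S$, the pair $(Y',S+\Delta')$ is plt, and both $-S$ and $-(K_{Y'}+S+\Delta')$ are ample over $Y$. Here $\Delta'$ is the strict transform of $\Delta$. By adjunction $S$ underlies a klt log Fano pair, so it is rationally connected \cite{Zha06}.

Choose a resolution $h\colon W\to Y'$ which dominates $X$ and is a composition of blow-ups with centres over a subset of codimension at least two in $Y'$. Let $E_0$ be the strict transform of $S$, and let $E_j$, $j\ge1$, be the $h$-exceptional divisors. We can assume that $\sum_{j\ge0}E_j$ has simple normal crossings. Write
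\[
h^*S=\sum_{j\ge0}d_jE_j .
\]
Then $d_0=1$, and the components of $F$ are the $E_j$ with $d_j>0$. For $j\ge1$ let $-b_j$ be the discrepancy of $E_j$ for $(Y',S+\Delta')$, so that $b_j<1$. Fix an integer $M>0$ such that $M/d_j\in\ZZ$ whenever $d_j>0$.

By the choice of $h$, there are rational numbers $e_j>0$, $j\ge1$, such that $-\sum e_jE_j$ is $h$-ample. Set $e_0=0$. After rescaling and perturbing, we can assume that $e_j<\min(1,1-b_j)$ for $j\ge1$, and that
\begin{equation}\label{eq:generic}
\text{the numbers $e_j/d_j$, for $d_j>0$, are distinct and lie in $[0,1/M)$.}
\end{equation}
For rational $c\ge0$ we define
\[
\Theta_c=c\,h^*S-\sum_je_jE_j,\qquad \cI_c=\cO_W(-\lceil\Theta_c\rceil),
\]
and we set $\cI_c=\cO_W$ for $c<0$. This is a decreasing chain of ideals with $\cI_0=\cO_W$, cofinal with the powers of the ideal of $F$. For $a\in\ZZ$ let $I_a=\{\varphi\in R:\ord_S\varphi\ge a\}$. An element of $I_a$ vanishes along $E_j$ to order at least $\lceil ad_j\rceil$, so
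\begin{equation}\label{eq:mult}
I_a\cdot\cI_c\subset\cI_{a+c}.
\end{equation}

\begin{lem}\label{lem:vanishing}
Let $c\ge0$ and $m=\lceil c\rceil$. Then $h_*\cI_c\simeq\cO_{Y'}(-mS)$ and $\Gamma(\cI_c)\simeq I_m$.
\end{lem}

\begin{proof}
The divisor $\Theta_c$ is $h$-ample and has simple normal crossing support. By Kawamata--Viehweg vanishing, $h_*\omega_W(\lceil\Theta_c\rceil)$ is a sheaf. It is contained in $\cO_{Y'}(K_{Y'}+mS)$, and we claim that they are equal.

Let $\varphi$ be a rational form which is a local section of the latter. The divisor $\mathrm{div}(\varphi)+\Delta'+mS$ is effective and $\QQ$-Cartier. Pulling it back gives $\ord_{E_j}\varphi+b_j+(m-1)d_j\ge0$ for $j\ge1$. Hence
\[
\ord_{E_j}\varphi+cd_j-e_j\ge-b_j-e_j>-1 .
\]
So $\ord_{E_j}\varphi+\lceil cd_j-e_j\rceil\ge0$, which proves the claim.

The sheaf $\cO_{Y'}(-mS)$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM98}. Therefore it and $\cO_{Y'}(K_{Y'}+mS)$ are exchanged by $\mathrm R\mathcal Hom(-,\omega_{Y'})$. Grothendieck duality for $h$ now gives the first statement.

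For small $\varepsilon>0$ the pair $(Y',(1-\varepsilon)S+\Delta')$ is klt, and $-mS-(K_{Y'}+(1-\varepsilon)S+\Delta')$ is ample over $Y$. The second statement follows from Kawamata--Viehweg vanishing on $Y'$.
\end{proof}

Write $\gr^c\cI=\cI_c/\cI_{c+\varepsilon}$ for $0<\varepsilon\ll1$. The coefficient of $E_j$ changes just after $c$ only if $c\geq 0$, $d_j>0$ and $cd_j-e_j\in\ZZ$. In that case $c$ lies in the set
\[
\Lambda_j=e_j/d_j+\tfrac1M\ZZ .
\]
These sets are stable under translation by $\ZZ$, and they are disjoint by \eqref{eq:generic}. So for $c\in\Lambda_j$ the sheaf $\gr^c\cI$ is either zero or the line bundle $\cI_c|_{E_j}$. For $j=0$ it is nonzero exactly when $c$ is a nonnegative integer.

\begin{lem}\label{lem:etale}
Let $j\ge1$ and $c\in\Lambda_j$. Then $\Gamma(\nu^*\gr^c\cI)\simeq0$ for every finite \'etale cover $\nu\colon E'\to E_j$.
\end{lem}

\begin{proof}
We can assume that $L=\gr^c\cI$ is a line bundle on $E_j$. As $c\notin\ZZ$, Lemma \ref{lem:vanishing} gives $h_*L\simeq0$. By duality $h_*L'\simeq0$, where $L'=\omega_{E_j}\otimes L^{-1}$.

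The coefficient of $E_j$ in $\Theta_c$ is an integer. Thus $L^{-1}$ is $\QQ$-linearly equivalent to the sum of the $h$-ample class $\Theta_c|_{E_j}$ and a simple normal crossing divisor with coefficients in $[0,1)$. This remains true on $E'$. By Kawamata--Viehweg vanishing, $(h\nu)_*\nu^*L'$ is a sheaf on the projective variety $S$. Euler characteristics are multiplied by $\deg\nu$ under \'etale pullback. So the Hilbert polynomial of this sheaf is $\deg\nu$ times that of $h_*L'$, which is zero. Hence $\Gamma(\nu^*L')\simeq0$, and we conclude by Serre duality on $E'$.
\end{proof}

\subsection{The residue field}
The algebra $\widetilde R=\bigoplus_{a\in\ZZ}I_at^{-a}$ is Noetherian because $-S$ is ample over $Y$. It has a unique maximal homogeneous ideal because $I_1$ is the maximal ideal of $R$. Take a minimal graded free resolution of its quotient $k[t]$. The element $t$ is a nonzerodivisor on both $\widetilde R$ and $k[t]$. Setting $t=0$ therefore gives a minimal free resolution of $k$ over $\gr R=\bigoplus_{a\ge0}I_a/I_{a+1}$. Setting $t=1$ gives a free resolution $G_\bullet\to k$ over $R$.

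Each $G_i$ has a finite basis whose elements $\gamma$ carry integer weights $w(\gamma)$. Minimality over $\gr R$ gives $w(\gamma)\ge i$, and $G_0=R$ has weight $0$. The coefficient of $\gamma'$ in $d\gamma$ lies in $I_{w(\gamma)-w(\gamma')}$.

\begin{proof}[Proof of Proposition \ref{prop:tower}]
By \eqref{eq:mult}, the sheaves $\bigoplus_\gamma\cI_{c-w(\gamma)}\gamma$ form a subcomplex of $G_\bullet\otimes_R\cO_W$. Let $P(c)$ be the quotient. Only the finitely many $\gamma$ with $w(\gamma)<c$ contribute to it, so $P(c)\in\Db_F(W)$. As $c$ runs through the positive rationals, $P(c)$ changes only at points of the discrete set $\bigcup_j\Lambda_j$. We take the $P_n$ to be its successive values.

For small $c>0$ we have $\cI_c=\cO_W(-E_0)$, so $P_0=\cO_{E_0}$. The variety $E_0$ is smooth and birational to $S$. This proves (i).

The kernel of $P(c+\varepsilon)\to P(c)$ is a bounded complex whose terms are sums of the sheaves $\gr^{c-w(\gamma)}\cI$. If $c\in\Lambda_j$, these are vector bundles on $E_j$. For $j\ge1$, property (ii) follows from Lemma \ref{lem:etale}. For $j=0$ the kernel is zero unless $c$ is an integer. In that case Lemma \ref{lem:vanishing} gives
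\[
\Gamma(\gr^{c-w(\gamma)}\cI)\simeq I_{c-w(\gamma)}/I_{c-w(\gamma)+1}.
\]
So $\Gamma$ of the kernel is the weight $c$ part of the resolution of $k$ over $\gr R$, which is exact because $c>0$. As $E_0$ is simply connected, this proves (ii).

Finally, let $N\in\Db_F(W)$. We claim that
\[
\colim_c\Hom(P(c),N)\to\Hom(G_\bullet\otimes_R\cO_W,N)\simeq\Hom_{\mathrm D(R)}(k,\Gamma(N))
\]
is an isomorphism. As $N$ is bounded below, we can replace $G_\bullet$ on both sides by a stupid truncation which does not depend on $c$. Arguing term by term, we are reduced to the isomorphisms
\[
\colim_c\mathrm{Ext}^i(\cO_W/\cI_c,N)\simeq H^i_F(W,N)\simeq H^i(W,N).
\]
These hold because the $\cI_c$ are cofinal with the powers of the ideal of $F$, and $N$ is supported on $F$. This proves (iii).
\end{proof}

\end{document}
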